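# A short proof of the joint Studentized central limit theorems in linear structural and functional error-in-variables models

Claude

*Autonomous unpublished manuscript*

**Abstract:** Martsynyuk (2007) obtained joint Studentized central limit theorems (CLT's) for estimators of the slope, the intercept and an unknown error variance in linear structural and functional error-in-variables models. Her explanatory variables may have infinite variance or an unbounded mean square. We give one short proof that covers both models, all three identifiability assumptions, both Studentizing matrices and both matrix square roots. The explanatory variables are centered, scaled by their own sample standard deviation and treated as fixed weights. This reduces the problem to Lindeberg's theorem for a single weighted sum, and no multivariate domains of attraction are needed. The proof also gives the exact nondegeneracy condition on the errors, correcting the one originally stated.

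**AMS 2000 subject classifications:** Primary 60F05, 62J99; secondary 60E07.

**Keywords and phrases:** error-in-variables model, Studentization by a matrix, weighted sums, Lindeberg's condition, domain of attraction of the normal law.

**Contents**

1. Introduction
2. Main result
3. Auxiliary results and proof of the main result
4. Appendix: Studentization by a matrix and the domain of attraction of the normal law

## 1. Introduction

Sections 1.1–1.3 fix the models, the assumptions and the estimators. Section 1.4 describes the proof and compares it with the original one.

### 1.1. The structural and functional models (SEIVM and FEIVM)

The data are pairs
$$y_i=\beta\xi_i+\alpha+\delta_i,\qquad x_i=\xi_i+\varepsilon_i,\qquad 1\le i\le n.\tag{1.1}$$
Neither the explanatory variables $\xi_i$ nor the errors $\delta_i,\varepsilon_i$ are observed. The $\xi_i$ are random in the structural error-in-variables model (SEIVM) and deterministic in the functional one (FEIVM).

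We write
$$\overline u=\frac1n\sum_{i=1}^n u_i,\qquad s_{i,uv}=(u_i-\overline u)(v_i-\overline v),\qquad S_{uv}=\frac1n\sum_{i=1}^n s_{i,uv},$$
and
$$e=\delta-\beta\varepsilon,\qquad e_i=\delta_i-\beta\varepsilon_i=y_i-\alpha-\beta x_i,\qquad \sigma^2=Ee^2 .$$
Limits are taken as $n\to\infty$, and maxima are over $1\le i\le n$.

### 1.2. Assumptions in the two models

The conditions on the errors are as follows.

**(A)** The vectors $(\delta,\varepsilon),(\delta_1,\varepsilon_1),(\delta_2,\varepsilon_2),\dots$ are i.i.d. and centered, with finite fourth moments and positive definite covariance matrix $\begin{pmatrix}\lambda\theta&\mu\\ \mu&\theta\end{pmatrix}$.

**(B\*)** The law of $e$ is not concentrated on two points.

In the SEIVM we assume:

**(S1)** $\xi,\xi_1,\xi_2,\dots$ are i.i.d. and in the domain of attraction of the normal law (DAN). That is, their partial sums, centered and scaled by suitable constants, converge in distribution to $N(0,1)$.

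**(S2)** The sequence $\{\xi_i\}$ is independent of the sequence of errors.

In the FEIVM we assume:

**(F1)** $\overline\xi\to m\in\mathbb R$.

**(F2)** $\overline{\xi^2}\to M\in(m^2,\infty]$.

**(F3)** $\max\xi_i^2\big/\sum_{i=1}^n\xi_i^2\to0$.

By Lemma 3.2, each of these two sets of conditions implies the following one, which is all that the proof uses.

**(X)** The sequence $\{\xi_i\}$ is independent of the errors, and there are constants $m\in\mathbb R$ and $\tau\in[0,\infty)$ such that, in probability,
$$\overline\xi\to m,\qquad S_{\xi\xi}^{-1/2}\to\tau,\qquad \frac{\max(\xi_i-\overline\xi)^2}{nS_{\xi\xi}}\to0 .$$

Finally, one of three identifiability assumptions is in force. We denote its number by $j$ and the unknown variance by $\gamma$.

**(1)** $\lambda$ is known and $\mu=0$; here $\gamma=\theta$.

**(2)** $\lambda\theta$ and $\mu$ are known; here $\gamma=\theta$.

**(3)** $\theta$ and $\mu$ are known; here $\gamma=\lambda\theta$.

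### 1.3. Estimators of the slope, the intercept and the unknown error variance

The estimators are the classical ones (cf. [1, 3]). We suppress their dependence on $j$ and $n$. In every case $\widehat\alpha=\overline y-\overline x\widehat\beta$.

For $j=1$, if $S_{xy}\ne0$, put $\phi=(\lambda S_{xx}-S_{yy})/(2S_{xy})$ and
$$\widehat\beta=\operatorname{sign}(S_{xy})\sqrt{\phi^2+\lambda}-\phi,\qquad \widehat\gamma=\frac{S_{yy}-2\widehat\beta S_{xy}+\widehat\beta^2S_{xx}}{\lambda+\widehat\beta^2}.\tag{1.2}$$
For $j=2$, if $S_{xy}\neq\mu$ and $S_{yy}>\lambda\theta$, put
$$\widehat\beta=\frac{S_{yy}-\lambda\theta}{S_{xy}-\mu},\qquad \widehat\gamma=S_{xx}-\frac{S_{xy}-\mu}{\widehat\beta}.\tag{1.3}$$
For $j=3$, if $S_{xx}>\theta$, put
$$\widehat\beta=\frac{S_{xy}-\mu}{S_{xx}-\theta},\qquad \widehat\gamma=S_{yy}-(S_{xy}-\mu)\widehat\beta.\tag{1.4}$$

### 1.4. Introduction to the main result

Theorem 2.1 below is the main theorem of Martsynyuk [10]. The only earlier proof known to us is the original one, which takes roughly twenty pages and is written out for $j=3$. It treats the structural model through the generalized domain of attraction of the multivariate normal law, and the functional model through a multivariate version of Raikov's theorem. It separates finite from infinite variance, and it takes its remainder estimates from the author's work on marginal CLT's, such as [9].

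Our proof rests on three observations.

First, consider the weights $a_i=(\xi_i-\overline\xi)/\sqrt{S_{\xi\xi}}$. They satisfy $\overline a=0$ and $\overline{a^2}=1$ exactly. The leading term of the estimation error is a sum of vectors $a_iP_i+Q_i$ with $(P_i,Q_i)$ i.i.d., and its covariance matrix is therefore $\operatorname{Cov}P+\operatorname{Cov}Q$ for every $n$. Nondegeneracy can be read off from this formula. Infinite variance is just the case $\tau=0$.

Second, all three Studentizing matrices are built from a residual and its products with one linear form in the data and with itself. The residuals approximate the $e_i$ uniformly in $i$, whether the slope is known or estimated. One bound therefore handles all six matrices.

Third, the functional theorem implies the structural one by conditioning along subsequences.

Apart from textbook tools such as Slutsky's theorem and the strong law of large numbers, we use only the Lindeberg–Feller theorem and the classical description of the univariate DAN. No lemma of [9] or [10] is used.

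## 2. Main result

### 2.1. Statement with remarks

Vectors are rows. For vectors $Z_1,\dots,Z_n$ let
$$V_{ZZ}=\frac1{n-1}\sum_{i=1}^n(Z_i-\overline Z)^T(Z_i-\overline Z).$$
For a positive definite matrix $A$, the symbol $A^{1/2}$ denotes either its lower triangular Cholesky root or its symmetric positive definite root. Either choice is allowed, and it is kept throughout. In both cases $A^{1/2}(A^{1/2})^T=A$. We put $A^{-1/2}=(A^{1/2})^{-1}$ and $A^{-T/2}=(A^{-1/2})^T$.

For a trial value $b$ of the slope, define:

| $j$ | $U$ | $L$ | $u_i(b)$ | $\omega(b)$ |
|---|---|---|---|---|
| 1 | $2S_{xy}$ | $\frac{n-2}{n}(\lambda+\widehat\beta^2)$ | $\frac{-2b^2}{\lambda+b^2}\big(\lambda s_{i,xx}-s_{i,yy}-\frac{\lambda-b^2}{b}s_{i,xy}\big)$ | $1$ |
| 2 | $S_{xy}-\mu$ | $1$ | $(s_{i,yy}-\lambda\theta)-b(s_{i,xy}-\mu)$ | $b^{-2}$ |
| 3 | $S_{xx}-\theta$ | $1$ | $(s_{i,xy}-\mu)-b(s_{i,xx}-\theta)$ | $1$ |

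Further, let
$$\begin{aligned}
v_i(b)&=y_i-\alpha-bx_i-\frac{\overline x}{U}u_i(b),\\
w_i(b)&=\omega(b)\big[(s_{i,yy}-\lambda\theta)-2b(s_{i,xy}-\mu)+b^2(s_{i,xx}-\theta)\big],\\
z_i(b)&=\big(u_i(b),v_i(b),w_i(b)\big),\qquad V_n(b)=V_{z(b)z(b)},\\
T_n&=\sqrt n\,\big(U(\widehat\beta-\beta),\ \widehat\alpha-\alpha,\ L(\widehat\gamma-\gamma)\big).
\end{aligned}$$

**Theorem 2.1.** *Let $j\in\{1,2,3\}$, with $\beta\ne0$ if $j\le2$. Assume* **(A)**, **(B\*)** *and the $j$th identifiability assumption. Suppose that* **(S1)** *and* **(S2)** *hold, or that* **(F1)**–**(F3)** *hold, or, more generally, that* **(X)** *holds. Then, with probability tending to one, the estimators are defined and the matrices $V_n(\beta)$ and $V_n(\widehat\beta)$ are positive definite. Moreover,*

(a) $\;T_nV_n(\beta)^{-T/2}\xrightarrow{\mathcal D}N(0,I_3)$;

(b) $\;T_nV_n(\widehat\beta)^{-T/2}\xrightarrow{\mathcal D}N(0,I_3)$.

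**Remark 2.1.** Two requirements that are tacit in [10] are explicit here.

The first is that $\beta\ne0$ for $j\le2$. Otherwise the formula for $u_i(\beta)$ or $w_i(\beta)$ divides by zero.

The second is that $M>m^2$ in **(F2)**, where [10] prints only $M>0$. The strict inequality is used there: formula (3.66) of [10] divides by $M-m^2$, and the proof of Theorem 3.3(b) of [10] calls $\liminf S_{\xi\xi}>0$ weaker than **(F2)**. It cannot simply be dropped. If $\xi_i\equiv1$ and the errors are normal, then $P(S_{xx}>\theta)\to1/2$, so the estimators (1.4) are undefined with limiting probability $1/2$.

**Remark 2.2.** In place of **(B\*)**, [10] assumes a condition **(B)**: both errors are continuous, or one is continuous and the other discrete. It is used there only to infer that $e$ is not discrete, which is stronger than **(B\*)**. The inference is valid in the usual situations, such as independent continuous errors or errors with a joint density, but not always. For example, let $\beta=1$, let $\varepsilon$ be standard normal, and let $\delta=\varepsilon+R$ with $R$ an independent symmetric random sign. Then **(A)** and **(B)** hold, but $e=R$.

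In fact **(B\*)** is necessary. If it fails, then $e^2$ is almost surely an affine function of $e$. Hence $w_i(\beta)=\omega(\beta)\big((e_i-\overline e)^2-\sigma^2\big)$ is an affine function of
$$e_i=v_i(\beta)+(\overline x/U)u_i(\beta),$$
with coefficients that do not depend on $i$. Thus $V_n(\beta)$ is singular for every $n$.

Consequently, Theorem 2.1 covers every error law allowed in [10] for which the statistic in (a) exists. It also covers purely discrete errors satisfying **(B\*)**, which **(B)** excludes.

**Remark 2.3.** The statistics and the theorem are Martsynyuk's [10]. Asymptotic normality with a finite limiting variance of the explanatory variables is older; see Gleser [4] and the books [1, 3]. Expanding an estimating equation is a standard technique, used for total least squares in [8], for example.

Our auxiliary lemmas are also known in substance. Lemma 3.1 combines the weighted CLT of Hájek and Šidák [7] with a weighted weak law of the kind in Pruitt [12]. Lemma 4.1 is a case of the Studentization theorem of Vu, Maller and Klass [14], and Lemma 4.2 is one direction of O'Brien's criterion [11]. We prove all three, since each takes only a few lines. Our contribution is the reduction of Theorem 2.1 to these facts.

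### 2.2. Interplay between the SEIVM and the FEIVM

**Remark 2.4.** The principle that limit theorems pass from the functional to the structural model is due to Gleser [5], in the case of finite variance (see [10, Remark 2.12]). For explanatory variables in DAN, [10] shows by two different arguments that the CLT's have the same form in both models. Normalized explanatory variables appear as weights in one step of the earlier work, the proof of Lemma 4 in [9]. Here the whole structural theorem is deduced from the functional one.

**Remark 2.5.** Condition **(X)** does not require the $\xi_i$ to be independent of one another. For instance, it holds for any stationary ergodic sequence that has finite positive variance and is independent of the errors.

## 3. Auxiliary results and proof of the main result

### 3.1. A CLT for weighted sums

**Lemma 3.1.** *Let $a_i=a_{in}$, $1\le i\le n$, be real numbers with*
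$$\overline a=0,\qquad \overline{a^2}=1,\qquad \max|a_i|=o(\sqrt n).\tag{3.1}$$
*Let $(P,Q),(P_1,Q_1),\dots$ be i.i.d. pairs of centered, square integrable vectors in $\mathbb R^d$. Put $Z_i=a_iP_i+Q_i$ and $\Sigma=\operatorname{Cov}P+\operatorname{Cov}Q$. Then*
$$\sqrt n\,\overline Z\xrightarrow{\mathcal D}N(0,\Sigma),\qquad V_{ZZ}\xrightarrow{P}\Sigma .$$

*Proof.* By (3.1), $n^{-1}\sum_i\operatorname{Cov}Z_i=\Sigma$. Let $H=\|P\|+\|Q\|$. Since $\overline{(1+|a|)^2}\le4$, for every $c>0$,
$$\frac1n\sum_{i=1}^nE\Big(\|Z_i\|^2\mathbf 1_{\{\|Z_i\|>c\sqrt n\}}\Big)\le4E\Big(H^2\mathbf 1_{\{H>c\sqrt n/(1+\max|a_i|)\}}\Big)\to0 .$$
This is Lindeberg's condition, so the Lindeberg–Feller theorem [13, Proposition 2.27] gives the first assertion.

Each entry of $n^{-1}\sum_iZ_i^TZ_i$ is a sum of three averages $n^{-1}\sum_ia_i^lY_i$, $l=0,1,2$, with $Y_i$ i.i.d. and integrable. Truncate $Y_i$ at a level $K$. Apply the Cauchy–Schwarz inequality to the bounded part and the triangle inequality to the rest. This gives
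$$E\Big|\frac1n\sum_{i=1}^na_i^l(Y_i-EY_i)\Big|\le\frac{K\max|a_i|}{\sqrt n}+2E\big(|Y_1|\mathbf 1_{\{|Y_1|>K\}}\big).$$
Letting $n\to\infty$ and then $K\to\infty$, we obtain $n^{-1}\sum_iZ_i^TZ_i\xrightarrow{P}\Sigma$. Since $\overline Z\xrightarrow{P}0$, the second assertion follows. $\square$

### 3.2. A condition common to both models

**Lemma 3.2.** *Condition* **(X)** *follows from* **(F1)**–**(F3)**, *and also from* **(S1)** *and* **(S2)**.

*Proof.* In the SEIVM, the strong law of large numbers gives **(F1)** and **(F2)** almost surely, with $m=E\xi$ and $M=E\xi^2$. Lemma 4.2 gives **(F3)** in probability. In either model, then, $S_{\xi\xi}\to M-m^2\in(0,\infty]$, and
$$\frac{\max(\xi_i-\overline\xi)^2}{nS_{\xi\xi}}\le\frac{4\max\xi_i^2}{\sum_{i=1}^n\xi_i^2}\Big(1+\frac{(\overline\xi)^2}{S_{\xi\xi}}\Big)\xrightarrow{P}0 .\qquad\square$$

### 3.3. Identities required for the proof of Theorem 2.1

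Define $p(b)$, $q(b)$ and $\kappa=p(\beta)+\beta q(\beta)$ by the following table.

| $j$ | $p(b)$ | $q(b)$ | $\kappa$ |
|---|---|---|---|
| 1 | $2\lambda b/(\lambda+b^2)$ | $2b^2/(\lambda+b^2)$ | $2\beta$ |
| 2 | $0$ | $1$ | $\beta$ |
| 3 | $1$ | $0$ | $1$ |

Under the assumptions of Theorem 2.1, $\kappa\neq0$, $\omega(\beta)\ne0$, and $p,q,\omega$ are continuous at $\beta$. Put
$$r_i(b)=(y_i-\overline y)-b(x_i-\overline x),\qquad t_i(b)=p(b)(x_i-\overline x)+q(b)(y_i-\overline y).$$
Multiplying out shows that, for all three values of $j$ and nonrandom $b$,
$$\begin{aligned}
u_i(b)&=t_i(b)r_i(b)-E\big[(p(b)\varepsilon+q(b)\delta)(\delta-b\varepsilon)\big],\\
w_i(b)&=\omega(b)\big[r_i(b)^2-E(\delta-b\varepsilon)^2\big].
\end{aligned}\tag{3.2}$$
For $j=1$ the first expectation is zero, because $\mu=0$. For random $b$, (3.2) holds with the expectations computed before $b$ is substituted.

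**Lemma 3.3.** *Whenever the estimators are defined,*
$$\rho\,U(\widehat\beta-\beta)=\overline{u(\beta)},\qquad \widehat\alpha-\alpha=\overline e-\overline x(\widehat\beta-\beta),\qquad L(\widehat\gamma-\gamma)=\ell\,\overline{w(\widehat\beta)}.\tag{3.3}$$
*Here $\rho=\ell=1$ for $j=2,3$. For $j=1$,*
$$\rho=\frac{\beta^2+\lambda\beta/\widehat\beta}{\lambda+\beta^2},\qquad \ell=\frac{n-2}n,$$
*and $\widehat\beta$ has the sign of $S_{xy}$.*

*Proof.* For $j=2,3$, the first identity restates the definition of $\widehat\beta$. For $j=1$, (1.2) shows that $\widehat\beta$ is the root of $b^2+2\phi b-\lambda$ that has the sign of $S_{xy}$. The other root is $-\lambda/\widehat\beta$. Hence
$$\overline{u(\beta)}=-\frac{\beta U}{\lambda+\beta^2}(\beta^2+2\phi\beta-\lambda)=\frac{\beta U}{\lambda+\beta^2}(\widehat\beta-\beta)\Big(\beta+\frac\lambda{\widehat\beta}\Big).$$
The second identity follows from $\overline y=\alpha+\beta\overline x+\overline e$.

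For the third, write $\overline{w(b)}=\omega(b)W(b)$, where
$$W(b)=(S_{yy}-\lambda\theta)-2b(S_{xy}-\mu)+b^2(S_{xx}-\theta).$$
By (1.2)–(1.4), $W(\widehat\beta)$ equals $\widehat\gamma-\gamma$ multiplied by $\lambda+\widehat\beta^2$, $\widehat\beta^2$ and $1$ for $j=1,2,3$, respectively. $\square$

### 3.4. Proof of Theorem 2.1

By Lemma 3.2 we may assume **(X)**. In Steps 1–3 the $\xi_i$ are deterministic; Step 4 removes this restriction. Put
$$s=\sqrt{S_{\xi\xi}},\qquad a_i=(\xi_i-\overline\xi)/s,\qquad D_n=\operatorname{diag}(s,1,1).$$
Then (3.1) holds, $1/s\to\tau<\infty$, and
$$x_i-\overline x=sa_i+\varepsilon_i-\overline\varepsilon,\qquad y_i-\overline y=\beta sa_i+\delta_i-\overline\delta .\tag{3.4}$$

**Step 1. The weighted sum.** Let
$$\eta=p(\beta)\varepsilon+q(\beta)\delta,\qquad f=\eta e-E(\eta e),\qquad k=m\tau/\kappa,$$
and let $\eta_i,f_i$ be the corresponding functions of $(\delta_i,\varepsilon_i)$. Define
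$$g_i=\kappa a_ie_i+\tau f_i,\qquad Z_i=\big(g_i,\ e_i-kg_i,\ \omega(\beta)(e_i^2-\sigma^2)\big).$$
Lemma 3.1 applies with
$$P=\kappa e\,(1,-k,0),\qquad Q=\big(\tau f,\ e-k\tau f,\ \omega(\beta)(e^2-\sigma^2)\big).$$
It yields
$$\sqrt n\,\overline Z\xrightarrow{\mathcal D}N(0,\Sigma),\qquad V_{ZZ}\xrightarrow{P}\Sigma,\tag{3.5}$$
where, for $c=(c_1,c_2,c_3)$,
$$c\Sigma c^T=\kappa^2\sigma^2(c_1-kc_2)^2+\operatorname{Var}\big((c_1-kc_2)\tau f+c_2e+c_3\omega(\beta)e^2\big).$$
Suppose this is zero. Then $c_1=kc_2$, and $c_2e+c_3\omega(\beta)e^2$ is almost surely constant. A nonconstant polynomial of degree at most two takes each value at most twice, so **(B\*)** forces $c_2=c_3=0$, and then $c=0$. Thus $\Sigma$ is positive definite.

**Step 2. The estimators.** We show that
$$T_nD_n^{-1}=\sqrt n\,\overline Z+o_P(1).\tag{3.6}$$
By Chebyshev's inequality and **(A)**, each of
$$\overline\delta,\quad\overline\varepsilon,\quad\overline{a\delta},\quad\overline{a\varepsilon},\quad S_{\delta\delta}-\lambda\theta,\quad S_{\delta\varepsilon}-\mu,\quad S_{\varepsilon\varepsilon}-\theta$$
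is $O_P(n^{-1/2})$. Since $1/s$ is bounded, (3.4) gives
$$(S_{xx}-\theta,\ S_{xy}-\mu,\ S_{yy}-\lambda\theta)=s^2(1,\beta,\beta^2)+O_P(s/\sqrt n).\tag{3.7}$$
Hence the estimators are defined with probability tending to one, and
$$U/s^2\xrightarrow{P}\kappa,\qquad k_n:=\overline x\,s/U\xrightarrow{P}k .$$

*Slope.* We have $r_i(\beta)=e_i-\overline e$ and $t_i(\beta)=\kappa sa_i+\eta_i-\overline\eta$. By (3.2),
$$\overline{u(\beta)}/s=\kappa\,\overline{ae}+(\overline f-\overline\eta\,\overline e)/s=\overline g+o_P(n^{-1/2}),$$
and $\overline g=O_P(n^{-1/2})$. For $j=1$, with probability tending to one, $S_{xy}$ and therefore $\widehat\beta$ have the sign of $\beta$, and then $\rho\ge\beta^2/(\lambda+\beta^2)$. So for every $j$ the first identity in (3.3) gives
$$\widehat\beta-\beta=O_P\big(1/(s\sqrt n)\big).\tag{3.8}$$
In particular $\widehat\beta\xrightarrow{P}\beta$ and $\rho\xrightarrow{P}1$. Consequently $U(\widehat\beta-\beta)/s=\overline g+o_P(n^{-1/2})$.

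*Intercept.* By (3.3),
$$\widehat\alpha-\alpha=\overline e-k_n\,U(\widehat\beta-\beta)/s=\overline e-k\overline g+o_P(n^{-1/2}).$$

*Error variance.* By (3.7) and (3.8),
$$W(\widehat\beta)-W(\beta)=s^2(\widehat\beta-\beta)^2+O_P(s/\sqrt n)\,|\widehat\beta-\beta|=O_P(1/n).$$
Also $W(\beta)=\overline{e^2}-\sigma^2-(\overline e)^2=O_P(n^{-1/2})$. Therefore
$$L(\widehat\gamma-\gamma)=\ell\,\omega(\widehat\beta)W(\widehat\beta)=\omega(\beta)\big(\overline{e^2}-\sigma^2\big)+o_P(n^{-1/2}).$$
This proves (3.6).

**Step 3. The Studentizing matrices.** Let $b$ be either $\beta$ or $\widehat\beta$. We show that
$$D_n^{-1}V_n(b)D_n^{-1}\xrightarrow{P}\Sigma.\tag{3.9}$$
Write $r_i=r_i(b)$ and $t_i=t_i(b)$, and put
$$h_i=\kappa a_i+\tau\eta_i,\qquad G_i=1+|a_i|+|\delta_i|+|\varepsilon_i|.$$
In this step, every factor $o_P(1)$ is a random variable that does not depend on $i$.

By (3.1) and $\max|\varepsilon_i|\le(\sum_i\varepsilon_i^4)^{1/4}=O_P(n^{1/4})$, we have $\max|x_i-\overline x|=o_P(s\sqrt n)$. Hence (3.8) gives
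$$\max|r_i-e_i|\le|\overline e|+|b-\beta|\max|x_i-\overline x|=o_P(1).\tag{3.10}$$
Next, by (3.4),
$$\frac{t_i}s=\big(p(b)+\beta q(b)\big)a_i+\frac{p(b)}s(\varepsilon_i-\overline\varepsilon)+\frac{q(b)}s(\delta_i-\overline\delta).$$
The coefficients of $a_i$, $\varepsilon_i$, $\delta_i$ and $1$ converge in probability to those in $h_i$. Thus
$$|t_i/s-h_i|\le o_P(1)\,G_i.\tag{3.11}$$

By (3.2), and up to additive vectors that do not depend on $i$, the vectors $z_i(b)D_n^{-1}$ and $Z_i$ are, respectively,
$$\Big(\frac{t_ir_i}s,\ r_i-k_n\frac{t_ir_i}s,\ \omega(b)r_i^2\Big)\qquad\text{and}\qquad\big(h_ie_i,\ e_i-kh_ie_i,\ \omega(\beta)e_i^2\big).$$
Let $\Delta_i$ be the difference of these two displayed vectors. Both $|h_i|$ and $|e_i|$ are at most a constant times $G_i$. Moreover $k_n\xrightarrow{P}k$ and $\omega(b)\xrightarrow{P}\omega(\beta)$. So (3.10) and (3.11) give
$$\|\Delta_i\|\le o_P(1)\,G_i(1+|e_i|).$$
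By **(A)**, $E\big[G_i^2(1+|e_i|)^2\big]\le C(1+a_i^2)$ for a constant $C$. Since $\overline{a^2}=1$, it follows that $n^{-1}\sum_i\|\Delta_i\|^2\xrightarrow{P}0$.

Adding a common vector does not change a sample covariance matrix, so $D_n^{-1}V_n(b)D_n^{-1}$ is the sample covariance matrix of the $Z_i+\Delta_i$. By (3.5) and the Cauchy–Schwarz inequality, it differs from $V_{ZZ}$ by $o_P(1)$. This proves (3.9).

Now (3.5), (3.6), (3.9) and Lemma 4.1 give all assertions of the theorem for deterministic $\xi_i$. The argument never compares different sample sizes. It therefore remains valid when both **(X)** and the conclusions are taken along a subsequence.

**Step 4. Random explanatory variables.** Let $\Theta_n$ be the statistic in (a) or (b), set equal to zero where it is undefined. Let $\psi$ be bounded and continuous on $\mathbb R^3$.

Every subsequence has a further subsequence along which the three limits in **(X)** hold almost surely. Conditioning on $\{\xi_i\}$ leaves the law of the errors unchanged. By the deterministic case, along this further subsequence,
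$$E\big(\psi(\Theta_n)\mid\xi_1,\xi_2,\dots\big)\to\int\psi\,dN(0,I_3)\qquad\text{almost surely}.$$
Likewise, the conditional probability that the estimators are defined and the matrices are positive definite tends to one almost surely. Bounded convergence removes the conditioning. Since the initial subsequence was arbitrary, the limits hold along the whole sequence. $\square$

## 4. Appendix: Studentization by a matrix and the domain of attraction of the normal law

The first lemma is a case of the theorem of Vu, Maller and Klass [14].

**Lemma 4.1.** *Let $D_n$ be nonrandom, diagonal and invertible $d\times d$ matrices, and let $\Sigma$ be positive definite. Suppose that random vectors $T_n$ and random symmetric matrices $V_n$ satisfy*
$$T_nD_n^{-1}\xrightarrow{\mathcal D}N(0,\Sigma),\qquad D_n^{-1}V_nD_n^{-1}\xrightarrow{P}\Sigma .$$
*Then $V_n$ is positive definite with probability tending to one, and $T_nV_n^{-T/2}\xrightarrow{\mathcal D}N(0,I_d)$.*

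*Proof.* The first assertion is immediate. Put $R_n=(D_n\Sigma D_n)^{1/2}$. The nonrandom matrix $O_n=R_n^{-1}D_n\Sigma^{1/2}$ is orthogonal, and $R_n^{-1}=O_n\Sigma^{-1/2}D_n^{-1}$. The orthogonal group is compact and preserves $N(0,I_d)$. Hence
$$T_n(R_n^{-1})^T\xrightarrow{\mathcal D}N(0,I_d),\qquad H_nH_n^T\xrightarrow{P}I_d,\quad\text{where }H_n=R_n^{-1}V_n^{1/2}.$$

The eigenvalues of $H_n$ are positive. For Cholesky roots, $H_n$ is triangular with positive diagonal. For symmetric roots, it is similar to the positive definite matrix $R_n^{-1/2}V_n^{1/2}R_n^{-1/2}$. By the arithmetic–geometric mean inequality, the Frobenius norm therefore satisfies
$$\begin{aligned}
\|H_n-I_d\|^2&=\operatorname{tr}(H_nH_n^T)+d-2\operatorname{tr}H_n\\
&\le\operatorname{tr}(H_nH_n^T)+d-2d\big(\det H_nH_n^T\big)^{1/(2d)}\xrightarrow{P}0 .
\end{aligned}$$
Since $T_nV_n^{-T/2}=T_n(R_n^{-1})^T(H_n^{-1})^T$, Slutsky's theorem completes the proof. $\square$

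We use the following classical facts about DAN ([6, §35], [2, XVII.5]). If $\xi\in\mathrm{DAN}$, then $\xi$ is nondegenerate, $E|\xi|<\infty$, and Lévy's condition holds:
$$P(|\xi|>x)=o(h(x))\quad\text{as }x\to\infty,\qquad\text{where }h(x)=x^{-2}E\big(\xi^2\mathbf 1_{\{|\xi|\le x\}}\big).\tag{4.1}$$
They give the half of O'Brien's criterion [11] that was needed in Lemma 3.2.

**Lemma 4.2.** *Under* **(S1)**, $\max\xi_i^2\big/\sum_{i=1}^n\xi_i^2\xrightarrow{P}0$.

*Proof.* The function $h$ is right-continuous, jumps only upwards, is positive for large $x$, and tends to zero at infinity. Fix $K>0$. For large $n$, the numbers $c_n=\sup\{x:nh(x)\ge K\}$ therefore satisfy $nh(c_n)=K$ and $c_n\to\infty$. By (4.1),
$$P(\max|\xi_i|>c_n)\le nP(|\xi|>c_n)\to0 .$$
The sum $c_n^{-2}\sum_i\xi_i^2\mathbf 1_{\{|\xi_i|\le c_n\}}$ has mean $K$ and variance at most $K$. By Chebyshev's inequality, it is below $K/2$ with probability at most $4/K$. So the ratio in the lemma is at most $2/K$ with probability at least $1-4/K-o(1)$. Let $K\to\infty$. $\square$
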